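\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DS}{D_{\mathsf{s}}}
\newcommand{\DM}{D_{\mathsf{m}}}
\newcommand{\DL}{D_{\ell}}

\title{Optimal Forward-backward and Offline\\ Contention Resolution Schemes for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contention resolution schemes (CRS) for a knapsack constraint when the elements arrive in a known order or in its reverse, each with probability $1/2$. Ma, MacRury and Stein \cite{MMS} introduced these forward-backward schemes in order to ration a resource fairly. They solved the single-unit case, and placed the best selection guarantee for knapsack between $1/3$ and $1/(2+e^{-1})\approx0.422$.

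We show that this guarantee is exactly $1/(2+e^{-1/2})\approx0.3837$, improving both of their bounds. Our scheme allows random sizes, while our hard input needs only deterministic ones. For deterministic sizes we also give an offline scheme with guarantee $(1-e^{-2})/2\approx0.4323$, which matches the upper bound of Jiang, Ma and Zhang \cite{JMZ}. Finally, we lower the upper bound for random-order knapsack CRS to $(e-1)/(2e-1)\approx0.3873$. Hence random-order contention resolution is strictly harder than offline contention resolution for knapsack, in contrast with matroids.
\end{abstract}

\section{Introduction}

A contention resolution scheme (CRS) receives a random set of requests that is feasible on average. It must keep a feasible subset, while giving every request a good chance of being kept. Such schemes were introduced by Chekuri, Vondr\'ak and Zenklusen \cite{CVZ} for rounding, and were extended to online arrivals by Feldman, Svensson and Zenklusen \cite{FSZ}.

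Ma, MacRury and Stein \cite{MMS} applied them to rationing along a route that can be driven in either direction. This leads to \emph{forward-backward} schemes, in which an agent who is served poorly in one direction can be compensated in the other. For a single unit, they proved that the optimal guarantee is $1/(1+e^{-1/2})$. Agents who need their entire demand met call for a knapsack constraint, and here their bounds leave a gap. In this paper we close that gap. We also determine the optimal guarantee for offline knapsack CRS in the original setting of \cite{CVZ}.

\subsection{Contention Resolution Preliminaries}

We use the model of \cite{MMS}. An \emph{input} consists of elements $i\in[n]$ with independent random \emph{sizes} $S_i\in[0,1]\cup\{\infty\}$, whose distributions are known. Element $i$ is \emph{active} if $S_i<\infty$. Writing $\mu_i:=\E[S_i\one(S_i<\infty)]$, we require
\[
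\sum_{i=1}^n\mu_i\le1 .
\]
A \emph{knapsack CRS} accepts a random set $I$ with $\sum_{i\in I}S_i\le1$. It is \emph{$\alpha$-selectable} if, on every input, $\Pr[i\in I\mid S_i=s]\ge\alpha$ for each $i$ and each finite value $s$ of $S_i$. Elements of size $0$ can always be accepted, so from now on we treat them as inactive. The total size accepted so far is called the \emph{load}.

An \emph{offline} CRS sees all sizes before deciding. An online CRS sees them one at a time, and decides irrevocably on each. For a \emph{forward-backward} CRS (FB-CRS), the arrival order is $1,\dots,n$ or $n,\dots,1$, chosen by a fair coin that is independent of the sizes and announced at the start. For a \emph{random-order} CRS, the order is a uniformly random permutation.

An input has \emph{deterministic sizes} if $S_i=s_i$ with some probability $x_i$, and $S_i=\infty$ otherwise. These inputs are the points $x$ of the fractional knapsack polytope studied in \cite{CVZ}. Throughout, $z^+:=\max\{z,0\}$.

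\subsection{Results for Knapsack Contention Resolution}

\begin{theorem}\label{thm:positive}
Knapsack admits an FB-CRS with selectability $1/(2+e^{-1/2})>0.3836$.
\end{theorem}

\begin{theorem}\label{thm:hardness}
Every $\alpha$-selectable knapsack FB-CRS has $\alpha\le1/(2+e^{-1/2})$, even if only inputs with deterministic sizes are allowed.
\end{theorem}

These replace the bounds $1/3$ and $1/(2+e^{-1})$ of \cite[Theorems 1.4 and 1.5]{MMS}. With one fixed order, the optimal guarantee is $1/(3+e^{-2})\approx0.319$, as shown by Jiang, Ma and Zhang \cite{JMZ}.

The reduction in \cite[Theorem 1.1]{MMS} turns an $\alpha$-selectable knapsack CRS into an online rationing policy. Given expected service levels that some offline policy attains, this online policy gives every agent at least an $\alpha$ fraction of their level. Theorem~\ref{thm:positive} thus raises the factor for forward-backward rationing with all-or-nothing (Type-I) service from $1/3$ to $1/(2+e^{-1/2})$.

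As far as we know, the bound $1/3$ of \cite{MMS} was also the best one available for offline schemes. Theorem~\ref{thm:positive} improves it for random sizes, and the next result is optimal for deterministic sizes.

\begin{theorem}\label{thm:offline}
For deterministic sizes, knapsack admits an offline CRS with selectability $(1-e^{-2})/2$.
\end{theorem}

The matching upper bound is due to \cite{JMZ}. Take $n$ elements of size $1/2+1/n$, each active with probability $2/(n+2)$. At most one fits. As $n\to\infty$, the expected number of active elements tends to $2$, and the probability that there is one tends to $1-e^{-2}$. The same input gave the previous upper bound for random order, which we also improve.

\begin{theorem}\label{thm:random}
Every $\alpha$-selectable random-order knapsack CRS has $\alpha\le(e-1)/(2e-1)<0.3874$. This holds even for deterministic sizes, and even if the whole order is announced at the start.
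\end{theorem}

When the random order is announced at the start, we can pair each order with its reverse and apply Theorem~\ref{thm:positive}. The optimal guarantee in that model therefore lies between $0.3836$ and $0.3874$. We do not determine it exactly, and our positive result does not cover random orders that are revealed gradually. We also leave open whether Theorem~\ref{thm:offline} extends to random sizes.

\begin{center}
\begin{tabular}{lcc}
\toprule
Arrival model & Previous bounds \cite{JMZ,MMS} & This paper\\
\midrule
Forward-backward & $[0.3333,\ 0.4224]$ & $1/(2+e^{-1/2})\approx0.3837$\\
Random order, announced & $[0.3333,\ 0.4324]$ & $[0.3836,\ 0.3874]$\\
Offline, deterministic sizes & $[0.3333,\ 0.4324]$ & $(1-e^{-2})/2\approx0.4323$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Technical Overview}

\paragraph{Hardness.}
A tiny element that is always active costs almost nothing in $\sum_i\mu_i$. The same is true of a size-$1$ element that is rarely active. Both kinds occur in the fixed-order hard input of \cite{JMZ}. We interleave many of each, so that reversing the order gives no advantage. To serve both kinds, an $\alpha$-selectable scheme must devote probability about $\alpha$ to sample paths holding tiny elements, and these paths are useless for elements of size $1$. What remains is a single-unit problem on probability mass $1-\alpha$. If $\beta$ is the single-unit guarantee, this suggests $\alpha\le\beta(1-\alpha)$. Theorems~\ref{thm:hardness} and~\ref{thm:random} make this precise for $\beta=1/(1+e^{-1/2})$ and $\beta=1-1/e$.

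\paragraph{Knapsack FB-CRS.}
In the knapsack scheme of \cite{MMS}, the probability of accepting an element in a given order is set in advance by its position, whatever its realized size. We let it depend on the size and on the distribution of the load.

Scale probabilities by $K=2+e^{-1/2}$, so that the target acceptance rate is $1$, and write $K=5/2+\Delta$. For each order separately, we compute a greedy \emph{plan} that uses mass $5/2$. The plan tries to accept each element at rate $1$. As in \cite{JMZ,MMS}, it uses nonempty knapsacks before empty ones. Any \emph{shortfall} from rate $1$ is made up in the opposite order, where the element arrives early, using the spare mass $\Delta$. The idea of being greedy late and compensating early comes from the single-unit solution of \cite{MMS}.

This needs two things: the total shortfall of a plan must be at most $\Delta$, and enough knapsacks must be empty when each compensation is due. For the second, we sometimes \emph{brake} the plan, accepting less than it could in order to preserve empty knapsacks. For the first, we use the exponential invariant of \cite{JMZ} to reduce to three classes of loads, and then charge the shortfall to the potential $z-1-\log z$. We use this potential in two ways, because the bound $\Delta$ is approached both by inputs with sizes $1$ and by inputs with sizes just above $1/2$.

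\paragraph{Offline CRS.}
We run a single-unit CRS on the largest elements, taking as many as have total activation probability at most $2$. If the next size is $b$, then nearly $2b$ of the expected size has been spent on loads of at least $b$. What is left cannot push many loads above $1-b$, so the smaller elements can be added afterwards, one at a time.

\subsection{Further Related Work}

\paragraph{Knapsack contention resolution.}
Earlier knapsack schemes appear in \cite{CVZ} for the offline model, \cite{FSZ} for adversarial order, and \cite{AW} for random order. Recently, Goemans and Pan \cite{GP} obtained the optimal offline guarantee $1/2$ when $x$ lies in the convex hull of the feasible sets. That is a smaller class of inputs than ours, and the example after Theorem~\ref{thm:offline} shows that their guarantee does not extend to the fractional polytope. Aminian, Niazadeh and Nuti \cite{ANN} give a $1/4$-selectable online knapsack scheme that has an additional stationarity property.

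\paragraph{Arrival orders.}
Arsenis, Drosis and Kleinberg \cite{ADK} studied an order and its reverse in the context of prophet inequalities. For matroids, Lee and Singla \cite{LS} showed that random-order schemes attain the optimal offline guarantee $1-1/e$. Theorems~\ref{thm:offline} and~\ref{thm:random} show that the analogous statement fails for knapsack.

\section{Details of Forward-backward Results}\label{sec:fb}

Throughout this section,
\[
\kappa:=e^{-1/2},\qquad \Delta:=\kappa-\tfrac12,\qquad K:=2+\kappa=\tfrac52+\Delta .
\]
Sections~\ref{sec:plan}--\ref{sec:shortfall} concern a single fixed order. We combine the two orders in Section~\ref{sec:positive}.

\subsection{The Plan for One Order}\label{sec:plan}

The plan is a deterministic recursion with one \emph{step} per element. At each \emph{moment} (before, between or after the steps), its state consists of:
\begin{itemize}
\item a measure $\nu$ on $(0,1]$, which describes the loads of the \emph{open} knapsacks;
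\item the sum $\tau\le1$ of $\mu_j$ over the elements processed so far;
\item the total \emph{shortfall} $D\ge0$ so far.
\end{itemize}
All three start at zero. We write $N:=\nu((0,1])$ for the open mass and $u:=5/2-N$ for the unopened mass. The open mass into which size $s\in(0,1]$ fits is
\[
f(s):=\nu((0,1-s]).
\]

\begin{definition}[Step for element $i$]\label{def:step}
For a parameter $\lambda\in[0,1]$ and each $s\in(0,1]$, put
\begin{align}
d(s)&:=\max\Big\{(1-f(s)-u)^+,\ \ \frac\lambda2\,(1-f(s)-s)^+\,\one\big(N-f(s)>1\big)\Big\},\label{eq:d}\\
p(s)&:=(1-f(s))^+-d(s).\notag
\end{align}
Obtain $\nu^s$ from $\nu$ as follows. Shift a fraction $1/\max\{1,f(s)\}$ of the restriction of $\nu$ to $(0,1-s]$ upwards by $s$, and then add an atom of mass $p(s)$ at $s$. Also set $\nu^\infty:=\nu$ and $p(\infty)=d(\infty):=0$. The new state is
\[
\nu':=\E[\nu^{S_i}],\qquad \tau':=\tau+\mu_i,\qquad D':=D+\E[d(S_i)].
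\]
We use the smallest $\lambda\in[0,1]$ for which $N'\le1+\tau'+D'$. The step is \emph{braked} if $\lambda>0$.
\end{definition}

Primes always refer to the state after a step, and a superscript $s$ refers to $\nu^s$. Note that
\begin{equation}\label{eq:rate}
\min\{1,f(s)\}+p(s)=1-d(s),
\end{equation}
so the plan accepts size $s$ at rate $1-d(s)$. If $p(s)>0$ or $d(s)>0$, then $f(s)<1$, and \emph{all} the open mass into which $s$ fits is shifted.

\begin{lemma}\label{lem:defined}
Every step is well defined, and $0\le p(s)\le\min\{1,u\}$. At every moment, $u\ge0$ and
\begin{align}
N&\le1+\tau+D,\label{eq:cap}\\
(1-s)\big(N-f(s)\big)&\le\tau\qquad\text{for all }s\in(0,1].\label{eq:markov}
\end{align}
Just after a braked step, $D>0$ and \eqref{eq:cap} holds with equality.
\end{lemma}

\begin{proof}
We use induction, the claims being clear at the start. For any $\lambda$, \eqref{eq:d} and $u\ge0$ give $0\le p(s)\le\min\{1,u\}$. Hence $u'=u-\E[p(S_i)]\ge0$. By \eqref{eq:rate}, passing from $\nu$ to $\nu^s$ adds $s(1-d(s))$ to the first moment of the measure. Writing $d_j$ for the function $d$ in the step for $j$, we get
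\begin{equation}\label{eq:volume}
\int y\,\nu(dy)+\sum_{j\text{ processed}}\E\big[S_j\,d_j(S_j)\one(S_j<\infty)\big]=\tau .
\end{equation}
Markov's inequality now gives \eqref{eq:markov}.

Let $Y:=N-1-\tau-D\le0$. Then $Y'$ is an average of $Y$ (for $S_i=\infty$) and of the values $Y^s:=Y+p(s)-s-d(s)$. We claim that $Y^s\le0$ for every $s$ when $\lambda=1$.
\begin{itemize}
\item If $f(s)\ge1-s$, then $p(s)\le s$, so $Y^s\le Y$.
\item If $f(s)<1-s$ and $N-f(s)>1$, then $Y^s-Y=1-f(s)-s-2d(s)\le0$ by \eqref{eq:d}.
\item If $f(s)<1-s$ and $N-f(s)\le1$, then $Y^s\le N-f(s)-\tau-s\le s(N-f(s))-s\le0$ by \eqref{eq:markov}.
\end{itemize}
Thus $Y'\le0$ at $\lambda=1$. Since $Y'$ is continuous in $\lambda$, a smallest valid $\lambda$ exists. If it is positive, then $Y'=0$. In that case $Y'$ differs from its value at $\lambda=0$, which forces $\E[d(S_i)]>0$.
\end{proof}

\subsection{Three Classes of Loads}\label{sec:classes}

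Fix a \emph{threshold} $b\in(0,1/2)$. Call a size or load \emph{small}, \emph{medium} or \emph{large} if it lies in $(0,b]$, $(b,1-b]$ or $(1-b,1]$, respectively. Let $A,M,L$ be the $\nu$-masses of these three intervals. Split $D=\DS+\DM+\DL$ according to the class of the size that incurred the shortfall, and define
\[
C_b:=M+2L+\DM+2\DL .
\]
Mass only moves upwards, so $L$, $M+L$ and $C_b$ never decrease. Every $y\in[0,1]$ satisfies $y=\int_0^{1/2}(\one(y>b)+\one(y>1-b))\,db$. So \eqref{eq:volume} says that $\int_0^{1/2}C_b\,db=\tau$. At each moment there is therefore a threshold with $C_b\le2\tau$, and we call such a threshold \emph{cheap} at that moment.

The next lemma is the invariant of \cite{JMZ}, which is also used in \cite{MMS}. We prove it because our plan differs from their schemes.

\begin{lemma}\label{lem:invariant}
For every threshold and at every moment, $A\le e^{-M}$.
\end{lemma}

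\begin{proof}
This holds initially. In a step, let $m(s)$ be the mass that enters the medium interval, by shifting or opening, in the passage from $\nu$ to $\nu^s$. Put $m(\infty):=0$. We claim that
\begin{equation}\label{eq:tangent}
A^s+e^{-M}m(s)\le e^{-M}.
\end{equation}
If $p(s)=0$ or $s$ is large, then $A^s+m(s)\le A\le e^{-M}$. If $p(s)>0$ and $s$ is medium, then all small loads are shifted, so $A^s=0$, while $m(s)\le1$ by \eqref{eq:rate}. If $p(s)>0$ and $s$ is small, then $f(s)\ge A+M$, so $A^s+m(s)\le A+p(s)\le1-M\le e^{-M}$. This proves \eqref{eq:tangent}. Averaging it, and using $M'\le M+\E[m(S_i)]$, gives $A'\le e^{-M}(1-\E[m(S_i)])\le e^{-M'}$.
\end{proof}

Our estimates are expressed through the functions
\[
h(z):=e^{-z}+\frac z2-1,
\qquad
H(z):=\begin{cases}z-1-\log z&\text{if }0<z\le1,\\0&\text{if }z>1.\end{cases}
\]

\begin{proposition}[proof in Appendix~\ref{app:calculus}]\label{prop:calculus}
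The following hold.
\begin{enumerate}
\item\label{c:h} $h\le0$ on $[0,3/2]$, $h$ is increasing on $[3/2,2]$, and $h(2)=e^{-2}$.
\item\label{c:H} $H$ is convex and nonincreasing, with $-H'(z)=(1/z-1)^+$ and $H(\kappa)=\Delta$. Also $H(z)\ge(1-z)^2/2$ on $(0,1]$.
\item\label{c:compare} $\frac23h(z)\le H(\frac52-z)$ for $z\in[0,2]$.
\item\label{c:ratio} If $y\in[0,2]$, $A\le\min\{1,e^{1/4-y}\}$ and $y+A>3/2$, then $A\le\frac38(\frac52-y)$.
\item\label{c:case1} $H(\kappa+z)+\frac38z\le\Delta$ for $z\in[0,1/4]$.
\item\label{c:case2} $h(z)+\frac12H(\frac34)\le0$ for $z\in[1,3/2]$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:cheap}
If $b$ is cheap at some moment, then $d(s)=0$ for all small $s$ in every earlier step. At that moment, $D=\DM+\DL$ and
\begin{equation}\label{eq:cheap}
N+\tfrac12\DM+\DL\ \le\ \tau+A+\tfrac12M\ \le\ 1+\tau+h(M).
\end{equation}
Moreover:
\begin{enumerate}
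\item $u>0$ at every moment;
\item $N\le1+\tau$ whenever $\tau\le3/4$;
\item just after a braked step, every cheap threshold has $M>3/2$, and so $\tau>3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
At all earlier moments $2L\le C_b\le2$. A small size $s$ therefore has $N-f(s)\le L\le1$, and so $f(s)+u\ge3/2$. Both terms in \eqref{eq:d} vanish. Inequality \eqref{eq:cheap} follows from $N=A+M/2+(M+2L)/2$, the bound $C_b\le2\tau$, and Lemma~\ref{lem:invariant}.

A cheap threshold has $M\le2\tau\le2$. By Proposition~\ref{prop:calculus}(\ref{c:h}), \eqref{eq:cheap} gives $N\le2+e^{-2}<5/2$ in general, and $N\le1+\tau$ if $M\le3/2$. This proves (1) and (2). It also proves (3), since $N>1+\tau$ after a braked step by Lemma~\ref{lem:defined}.
\end{proof}

\subsection{Bounding the Total Shortfall}\label{sec:shortfall}

The following is the main step in the proof of Theorem~\ref{thm:positive}.

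\begin{lemma}\label{lem:shortfall}
At the end of the plan, $D\le\Delta$.
\end{lemma}

For a given threshold, write
\[
a:=u+A=\tfrac52-M-L,\qquad J:=L+\DL .
\]
Thus $a>0$ is the mass that is unopened or has a small load, and any medium size fits into it. We first bound the shortfall just after a braked step, and then bound its growth in the other steps.

\begin{lemma}[Braked steps]\label{lem:braked}
Just after a braked step, $D\le1/10$ and $\frac32D\le H(u)$. Moreover, $D\le H(a)+L/3$ for every threshold with $M\le2$.
\end{lemma}

\begin{proof}
Let $A_*,M_*$ be the masses for a threshold that is cheap at this moment. Then $3/2<M_*\le2$ by Lemma~\ref{lem:cheap}. Substituting $N=1+\tau+D$ and $\frac12\DM+\DL\ge\frac12D$ into \eqref{eq:cheap} gives $\frac32D\le A_*+\frac12M_*-1$. Since $A_*\le e^{-M_*}$ and $A_*+M_*\le N$, we obtain
\begin{equation}\label{eq:braked}
\tfrac32D\le h(M_*)\qquad\text{and}\qquad\tfrac32D\le\tfrac12\big(N+e^{-M_*}\big)-1 .
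\end{equation}
The first bound gives $D\le\frac23e^{-2}<1/10$. Put $z:=3/4-u=N-7/4$. As $e^{-M_*}<1/4$, the second bound gives $0<\frac32D\le z/2$. Hence, by Proposition~\ref{prop:calculus}(\ref{c:H}),
\[
H(u)\ge\tfrac12\big(\tfrac14+z\big)^2\ge\tfrac12z\ge\tfrac32D .
\]

Now take any threshold with $M\le2$. If $M\ge M_*$, then the first bound in \eqref{eq:braked} gives $\frac32D\le h(M)$. If $M<M_*$, then the second bound and $N\le e^{-M}+M+L$ give $\frac32D\le h(M)+L/2$. In either case, Proposition~\ref{prop:calculus}(\ref{c:compare}) yields
\[
D\le\tfrac23h(M)+\tfrac13L\le H\big(\tfrac52-M\big)+\tfrac13L\le H(a)+\tfrac13L.\qedhere
\]
\end{proof}

\begin{lemma}[Unbraked steps]\label{lem:unbraked}
Fix a threshold that is cheap at the end of the plan. Every unbraked step satisfies
\begin{align}
D'-D&\le H(u')-H(u),\label{eq:pot1}\\
\DM'-\DM&\le H(a')-H(a).\label{eq:pot2}
\end{align}
If $L\le1/4$ before the step, then also
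\begin{equation}\label{eq:pot3}
D'-D\le H(a')-H(a)+\tfrac38(J'-J).
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $H(z')-H(z)\ge(1/z-1)^+(z-z')$ for all $z,z'>0$. It therefore suffices to prove the following for each $s\in(0,1]$, and then to average over $S_i$:
\begin{align}
d(s)&\le(1/u-1)^+(u-u^s),\label{eq:s1}\\
d(s)\one(s\text{ medium})&\le(1/a-1)^+(a-a^s),\label{eq:s2}\\
d(s)&\le(1/a-1)^+(a-a^s)+\tfrac38\big(L^s-L+d(s)\one(s\text{ large})\big)\quad\text{if }L\le\tfrac14.\label{eq:s3}
\end{align}
All terms on the right are nonnegative, so we may assume $d(s)>0$. Then $s$ is not small, by Lemma~\ref{lem:cheap}. Since $\lambda=0$, we have $d(s)=1-f(s)-u$ and $p(s)=u<1$. Thus $u^s=0$ and $d(s)\le1-u$, which proves \eqref{eq:s1}.

Suppose $s$ is medium. Then $f(s)\ge A$, so $d(s)\le1-a$. All small loads are shifted and all unopened mass is opened, so $a^s=0$. This proves \eqref{eq:s2}, and also \eqref{eq:s3} for medium $s$.

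Suppose $s$ is large and $L\le1/4$. Only small loads can be shifted, so $a-a^s=L^s-L=f(s)+u$. The right side of \eqref{eq:s3} is thus at least $(1/a-1)u+3/8$. On the other hand,
\[
d(s)-(1/a-1)u\le1-u/a=A/a .
\]
It remains to show that $A\le\frac38a$. Let $y:=M+L$, so that $y\le C_b\le2$ and $a=5/2-y$. Lemma~\ref{lem:invariant} gives $A\le\min\{1,e^{1/4-y}\}$, and $u<1$ gives $y+A>3/2$. So Proposition~\ref{prop:calculus}(\ref{c:ratio}) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shortfall}]
Fix a threshold that is cheap at the end. Let the subscript $0$ denote the moment just after the last braked step, or the start if no step is braked. Quantities without this subscript refer to the end. By Lemma~\ref{lem:braked}, or trivially if no step is braked,
\begin{equation}\label{eq:start}
D_0\le\tfrac1{10},\qquad \tfrac32D_0\le H(u_0),\qquad D_0\le H(a_0)+\tfrac38J_0 .
\end{equation}
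Lemma~\ref{lem:unbraked} applies to all later steps. Suppose for a contradiction that $D>\Delta$. Since $(M+L)+D+J=C_b\le2$, we have
\begin{equation}\label{eq:alower}
a\ge\tfrac12+D+J>\kappa+J .
\end{equation}

\emph{Case 1: $J\le1/4$.} Then $L\le1/4$ at every moment. Sum \eqref{eq:pot3} over the later steps, and use \eqref{eq:start}, \eqref{eq:alower} and Proposition~\ref{prop:calculus}(\ref{c:case1}). This gives the contradiction
\[
D\le H(a)+\tfrac38J\le H(\kappa+J)+\tfrac38J\le\Delta .
\]

\emph{Case 2: $J>1/4$.} Then $M\le2-2J<3/2$ and $a>3/4$. We claim that $h(M)+\frac12H(a)\le0$. If $a\ge1$, this follows from Proposition~\ref{prop:calculus}(\ref{c:h}). If $a<1$, then $M+L>3/2$ and $M+2L\le2$ imply $M>1$, and the claim follows from Proposition~\ref{prop:calculus}(\ref{c:case2}).

Summing \eqref{eq:pot2} gives $\DM\le D_0+H(a)$. By \eqref{eq:cheap} and the claim,
\[
N+D\le2+h(M)+\tfrac12\DM\le2+\tfrac12D_0 .
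\]
Therefore $u\ge\frac12+D-\frac12D_0>\kappa-\frac12D_0>\frac12$. Since $H$ is nonincreasing and $1$-Lipschitz on $[1/2,\infty)$, we get $H(u)\le\Delta+\frac12D_0$. Finally, summing \eqref{eq:pot1} and using \eqref{eq:start} gives
\[
D\le D_0+H(u)-H(u_0)\le H(u)-\tfrac12D_0\le\Delta,
\]
which is again a contradiction.
\end{proof}

\subsection{FB-CRS Positive Result: Proving Theorem~\ref{thm:positive}}\label{sec:positive}

Compute the plans for both orders. Let $\sigma$ be the realized order and $\bar\sigma$ its reverse. For an element $i$, we write $\nu_i,N_i,u_i,\tau_i,D_i$ for the state of the plan for $\sigma$ just before the step for $i$, and $f_i,p_i,d_i$ for the functions used in that step. Bars denote the same objects in the plan for $\bar\sigma$. Define
\[
X_i:=\sum_{j\text{ before }i\text{ in }\sigma}\E[\bar d_j(S_j)],\qquad r_i:=K-N_i-X_i .
\]
Algorithm~\ref{alg:fb} labels its knapsack \emph{empty}, \emph{open} or \emph{closed}. Open knapsacks follow the plan for $\sigma$. A knapsack is closed when it is used to make up a shortfall of the plan for $\bar\sigma$, and it accepts nothing afterwards.

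\begin{algorithm}[ht]
\caption{Optimal knapsack FB-CRS}\label{alg:fb}
\begin{algorithmic}[1]
\State Observe the order $\sigma$, and label the knapsack empty.
\For{each element $i$, in the order $\sigma$, with $S_i=s\in(0,1]$}
\If{the knapsack is open and its load is at most $1-s$}
\State Accept $i$ with probability $1/\max\{1,f_i(s)\}$.
\ElsIf{the knapsack is empty}
\State With probability $p_i(s)/r_i$, accept $i$ and label the knapsack open.
\State On a disjoint event of probability $\bar d_i(s)/r_i$, accept $i$ and label it closed.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The next lemma shows that the algorithm is well defined. This is where braking is needed.

\begin{lemma}\label{lem:room}
For every $i$ and $s\in(0,1]$, we have $r_i>0$ and $p_i(s)+\bar d_i(s)\le r_i$.
\end{lemma}

\begin{proof}
We drop the index $i$, except in $\mu_i$. The elements before $i$ in $\sigma$ are those after $i$ in $\bar\sigma$. Hence $\tau+\mu_i+\bar\tau\le1$, and Lemma~\ref{lem:shortfall} applied to $\bar\sigma$ gives $X+\bar D\le\Delta$. It follows that
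\[
r\ge u+\bar D>0 .
\]
If $\bar d(s)=0$, we are done because $p(s)\le u$. Otherwise, we distinguish which term attains the maximum in \eqref{eq:d} for $\bar d(s)$.

Suppose that the first term does. Then $0<\bar d(s)\le1-\bar u=\bar N-3/2$. By Lemma~\ref{lem:cheap}(2), $\bar\tau>1/2$. So $\tau<1/2$, and the same lemma gives $u\ge3/2-\tau$. Using \eqref{eq:cap} for $\bar\sigma$, we get
\[
r\ge\tfrac32-\tau+\bar D\ge\tfrac12+\bar\tau+\bar D\ge\bar N-\tfrac12\ge1+\bar d(s)\ge p(s)+\bar d(s).
\]

Suppose that the second term does. Then $\bar d(s)\le(1-s)/2$, and the step for $i$ in $\bar\sigma$ is braked. By Lemma~\ref{lem:cheap}(3), $\bar\tau+\mu_i>3/4$. So $\tau<1/4$, and $r\ge u\ge5/4$ by Lemma~\ref{lem:cheap}(2). This is enough if $s\ge1/2$ or $p(s)=0$. In the remaining case, $p(s)\le1-f(s)$, and \eqref{eq:markov} gives $N-f(s)\le2\tau<1/2$. Hence $r\ge u>2-f(s)\ge p(s)+1$.
\end{proof}

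\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Condition on $\sigma$. We claim that when $i$ arrives, for every Borel set $B\subseteq(0,1]$,
\[
\Pr[\text{open, with load in }B]=\frac{\nu_i(B)}K,\qquad
\Pr[\text{closed}]=\frac{X_i}K,\qquad
\Pr[\text{empty}]=\frac{r_i}K .
\]
This holds for the first element. Suppose that it holds for $i$. The state of the knapsack is independent of $S_i$. Given $S_i=s$, the algorithm turns the measure $\nu_i/K$ of open loads into $\nu_i^s/K$, and closes the knapsack with probability $\bar d_i(s)/K$. Averaging over $S_i$ proves the claim for the next element.

By the claim and \eqref{eq:rate},
\[
\Pr[i\in I\mid S_i=s,\ \sigma]=\frac{\min\{1,f_i(s)\}+p_i(s)+\bar d_i(s)}K=\frac{1-d_i(s)+\bar d_i(s)}K .
\]
In the reverse order, $d_i$ and $\bar d_i$ exchange roles. The average over the two orders is exactly $1/K$.
\end{proof}

\begin{remark}
For finitely supported sizes, selectability $1/((1+\varepsilon)K)$ is attainable with a number of arithmetic operations that is polynomial in the input size and $1/\varepsilon$. Round sizes up to multiples of $1/\lceil n/\varepsilon\rceil$, which adds at most $\varepsilon$ to $\sum_i\mu_i$. Then treat each active element as inactive with probability $\varepsilon/(1+\varepsilon)$. The plans are now supported on $\lceil n/\varepsilon\rceil$ points, and each $\lambda$ is found by solving a piecewise linear equation.
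\end{remark}

\subsection{FB-CRS Hardness Result: Proving Theorem~\ref{thm:hardness}}

Fix $k\ge3$. The input has three kinds of elements:
\begin{itemize}
\item $2k$ \emph{heavy} elements of size $1$, each active with probability $x:=(1-2/k)/(2k)$;
\item $k$ \emph{probes} of size $1$, each active with probability $1/k^2$;
\item $k+1$ \emph{tiny} elements of size $1/(k(k+1))$, which are always active.
\end{itemize}
The expected total size is $1$. In the forward order, a block of $k$ heavy elements comes first. The tiny elements and probes then alternate, beginning and ending with a tiny element. A second block of $k$ heavy elements comes last. The reverse order has the same pattern.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Run an $\alpha$-selectable FB-CRS on this input. Let $w$ be the probability that it accepts an element of the block that arrives first. Let $z_j$ be the probability that the knapsack is still empty when the $j$th probe to arrive is reached. Put $z:=\frac1k\sum_jz_j$, so that $z_k\le z$. We count the expected number of accepted elements of each kind.

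A probe fits only into an empty knapsack, and its activity is independent of the past. Thus $\sum_jz_j/k^2\ge\alpha/k$, that is,
\begin{equation}\label{eq:h1}
z\ge\alpha .
\end{equation}
If the tiny element just before the $j$th probe is accepted, then nothing from the first block was accepted, and the knapsack is nonempty at that probe. So this has probability at most $1-w-z_j$. Allowing $1$ for the last tiny element, we get $k(1-w-z)+1\ge(k+1)\alpha$, and hence
\begin{equation}\label{eq:h2}
1-w-z\ge\alpha-1/k .
\end{equation}
The block that arrives last contains an active element with probability $q:=1-(1-x)^k$, independently of the past. One of its elements can be accepted only if the knapsack was empty at the last probe. Therefore
\begin{equation}\label{eq:h3}
w+qz\ge w+qz_k\ge2kx\alpha=(1-2/k)\alpha .
\end{equation}
Adding \eqref{eq:h2}, \eqref{eq:h3} and $1-q$ times \eqref{eq:h1} gives $1+1/k\ge(3-q-2/k)\alpha$. As $k\to\infty$, we have $q\to1-e^{-1/2}$, and so $\alpha\le1/(2+e^{-1/2})$.
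\end{proof}

\section{Details of Offline and Random-order Results}

\subsection{Offline Positive Result: Proving Theorem~\ref{thm:offline}}

In this subsection, $\alpha:=(1-e^{-2})/2$ and $Q:=1/\alpha$, so that $2.3<Q<2.4$. We use the following standard single-unit scheme, in the form given by \cite{LS}.

\begin{lemma}\label{lem:single}
Suppose elements are independently active with probabilities $x_i>0$, where $X:=\sum_ix_i\le2$. Then one can select at most one active element, so that each $i$ is selected with probability exactly $\alpha x_i$.
\end{lemma}

\begin{proof}
If $i$ is active, then with probability $(1-e^{-x_i})/x_i$ give it a time in $[0,1]$, drawn with density proportional to $e^{-x_it}$. Unconditionally, $i$ receives time $t$ with density $x_ie^{-x_it}$. It has the earliest time with probability $\int_0^1x_ie^{-Xt}\,dt\ge\alpha x_i$. Select the element with the earliest time, and then discard it with the probability that makes this an equality.
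\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
We may assume that $s_1\ge\dots\ge s_n>0$ and that all $x_i>0$. If $\sum_ix_i\le2$, apply Lemma~\ref{lem:single}. Otherwise, let $j$ be the index with
\[
X:=\sum_{i<j}x_i\le2<X+x_j .
\]
Put $b:=s_j$ and $z:=X+x_j-2>0$. Since $(2+z)b\le\sum_ix_is_i\le1$, we have $b<1/2$.

Apply Lemma~\ref{lem:single} to the elements $i<j$. Then examine $i=j,\dots,n$ in turn, and let $T$ be the load when $i$ is reached. Conditional on $i$ being active, accept it with probability exactly $\alpha$, using only sample paths with $T\le1-b$. For $i=j$, use as much as possible of the event $T=0$ first. As $s_i\le b$, this respects the capacity. The load $T$ is independent of whether $i$ is active, so the step can be carried out provided that
\begin{equation}\label{eq:offgoal}
G:=Q\Pr[T>1-b]\le Q-1 .
\end{equation}

We prove \eqref{eq:offgoal} by induction on $i$. The earlier steps give $Q\,\E[T]=\sum_{l<i}x_ls_l$. Let $c\in\{0,1,2\}$ be the number of elements of $[j]$ accepted so far, and let $\theta:=\min\{b,1-2b\}$. On every sample path,
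\begin{equation}\label{eq:pointwise}
T\ge bc+(1-2b)\one(T>1-b)-\theta\,\one(c=2).
\end{equation}
Indeed, $T\ge bc$ always holds. If $T>1-b$ and $c\le1$, the right side is at most $1-b$. If $T>1-b$ and $c=2$, it equals $1-\theta=\max\{1-b,2b\}\le T$.

For $i=j$, we have $c\le1$, $Q\,\E[c]=X$ and $Q\,\E[T]\le1-bx_j$. Taking expectations in \eqref{eq:pointwise} gives $(1-2b)G\le1-(2+z)b<1-2b$. So $G<1<Q-1$.

For $i>j$, we have $Q\,\E[c]=2+z$ and $Q\,\E[T]\le1$. The knapsack was empty with probability $(Q-X)/Q$ when $j$ was reached, and these paths were used first. Hence $P:=Q\Pr[c=2]=x_j(1+X-Q)^+$. Taking expectations in \eqref{eq:pointwise} gives
\[
(1-2b)G\le1-2b-bz+\theta P\le1-2b+\theta(P-z).
\]
If $P=0$, then $P-z<0$. Otherwise, using $x_j>2-X$,
\[
P-z=(2-X)-x_j(Q-X)\le(2-X)(1+X-Q)\le\frac{(3-Q)^2}4<\frac18 .
\]
Since $\theta\le1-2b$, we conclude that $G\le9/8<Q-1$.
\end{proof}

\subsection{Random-order Hardness Result: Proving Theorem~\ref{thm:random}}

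\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $k\ge2$ heavy elements of size $1$, each active with probability $x:=(1-1/k)/k$. Add $k$ tiny elements of size $1/k^2$ that are always active. The expected total size is $1$. Let $g(j):=1-(1-x)^j$, and note that $g(j)\ge g(k)j/k$ for $0\le j\le k$ by concavity. Pay a reward of $1$ for each accepted heavy element, and $g(k)/k$ for each accepted tiny element. An $\alpha$-selectable scheme earns at least $\alpha(kx+g(k))$ in expectation.

Fix the order. Let $\eta k$ be the largest absolute difference between the numbers of tiny and heavy elements in a suffix. We claim that an online scheme that reaches a suffix with $j$ heavy elements, with its knapsack empty, earns at most $g(j)+\eta$ in expectation. We use induction on the length of the suffix, the empty suffix being trivial.

If the next element is tiny and is rejected, the induction hypothesis applies. If it is accepted, no heavy element fits afterwards, so the reward is at most $g(k)(j/k+\eta)\le g(j)+\eta$. If the next element is heavy, the expected reward is at most
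\[
x\max\{1,g(j-1)+\eta\}+(1-x)\big(g(j-1)+\eta\big)\le x+(1-x)g(j-1)+\eta=g(j)+\eta .
\]
This proves the claim, and so $\alpha(kx+g(k))\le g(k)+\E[\eta]$.

Generate the order from independent uniform arrival times. The Glivenko--Cantelli theorem, applied to each kind of element, shows that $\E[\eta]\to0$ as $k\to\infty$. Since $kx\to1$ and $g(k)\to1-1/e$, we get $\alpha\le(1-1/e)/(2-1/e)=(e-1)/(2e-1)$.
\end{proof}

\begin{thebibliography}{MMS25}

\bibitem[ADK21]{ADK}
M.~Arsenis, O.~Drosis and R.~Kleinberg.
Constrained-order prophet inequalities.
In \emph{SODA}, pages 2034--2046, 2021.

\bibitem[ANN26]{ANN}
M.~R.~Aminian, R.~Niazadeh and P.~Nuti.
Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation.
arXiv:2603.21532, 2026.

\bibitem[AW18]{AW}
M.~Adamczyk and M.~W{\l}odarczyk.
Random order contention resolution schemes.
In \emph{FOCS}, pages 790--801, 2018.

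\bibitem[CVZ14]{CVZ}
C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6):1831--1879, 2014.

\bibitem[FSZ21]{FSZ}
M.~Feldman, O.~Svensson and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian selection problems.
\emph{SIAM Journal on Computing}, 50(2):255--300, 2021.

\bibitem[GP26]{GP}
M.~X.~Goemans and Y.~Pan.
A better-than-3 approximation algorithm for demand matching via knapsack intersection LP and contention resolution.
arXiv:2609.17932, 2026.

\bibitem[JMZ22]{JMZ}
J.~Jiang, W.~Ma and J.~Zhang.
Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack.
In \emph{SODA}, 2022. Full version: arXiv:2107.02058.

\bibitem[LS18]{LS}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
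In \emph{ESA}, 2018. arXiv:1806.09251.

\bibitem[MMS25]{MMS}
W.~Ma, C.~MacRury and C.~Stein.
Forward-backward contention resolution schemes for fair rationing.
arXiv:2502.09521, 2025.

\end{thebibliography}

\appendix

\section{Additions to Section~\ref{sec:fb}}

\subsection{Proof of Proposition~\ref{prop:calculus}}\label{app:calculus}

\begin{enumerate}
\item The function $h$ is convex, with $h(0)=0$ and $h(3/2)=e^{-3/2}-1/4<-0.026$. Its derivative $1/2-e^{-z}$ is positive for $z>\log2$. The value at $2$ is immediate.

\item On $(0,1)$ we have $H'(z)=1-1/z$ and $H''(z)=1/z^2\ge1$. Also $H(1)=H'(1)=0$, and $H(\kappa)=\kappa-1+1/2=\Delta$.

\item For $z\le3/2$ the left side is nonpositive. On $[3/2,2]$, let $\psi(z):=H(5/2-z)-\frac23h(z)$. In the interior of this interval,
\[
\psi''(z)=(5/2-z)^{-2}-\tfrac23e^{-z}\ge1-\tfrac23e^{-3/2}>\tfrac12 .
\]
At $z=5/3$,
\[
\psi(5/3)=\log\tfrac65-\tfrac1{18}-\tfrac23e^{-5/3}>0.0008,\qquad
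|\psi'(5/3)|=\big|\tfrac23e^{-5/3}-\tfrac2{15}\big|<0.008 .
\]
With $t:=|z-5/3|$, Taylor's theorem gives $\psi(z)\ge0.0008-0.008\,t+t^2/4\ge0.0008-0.008^2>0$.

\item The function $y+\min\{1,e^{1/4-y}\}$ is nondecreasing, and at $y=1$ it equals $1+e^{-3/4}<3/2$. So the hypotheses force $y\in[1,2]$. By convexity, it suffices to check $e^{1/4-y}\le\frac38(\frac52-y)$ at the two endpoints. There, $e^{-3/4}<0.48<9/16$ and $e^{-7/4}<0.18<3/16$.

\item The left side is convex in $z$, and equals $\Delta$ at $z=0$. At $z=1/4$ it is less than $0.0115+0.09375<0.1065<\Delta$.

\item We have $h(1)<-0.13$ and $h(3/2)<-0.026$, so $h<-0.026$ on $[1,3/2]$ by convexity. On the other hand, $\frac12H(\frac34)=\frac12(\log\frac43-\frac14)<0.019$.\qed
\end{enumerate}

\end{document}
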